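\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\oo}{{\omega_1}}
\newcommand{\ko}{$<\!\omega$}
\newcommand{\setm}{\setminus}
\newcommand{\restr}{\mathord{\restriction}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\fn}{\operatorname{Fn}}

\title{Smooth graphs and the size of the continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Call a graph on $\oo$ \emph{\ko-smooth} (\emph{$\omega$-smooth}) if each of
its uncountable induced subgraphs becomes isomorphic to the whole graph once
a suitable finite (countable) set of vertices is deleted. Soukup forced a
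\ko-smooth graph which is neither complete nor empty, with
$2^\omega=\omega_2$. We prove that such a graph is compatible with every
value of the continuum of cofinality greater than $\oo$, and with no other,
although it cannot exist in a c.c.c.\ extension that increases $2^\oo$.
We also prove that after adding $\omega_2$ Cohen reals every
$\omega$-smooth graph is complete or empty. This answers the first half of a
problem of Soukup.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Kierstead and Nyikos \cite{KN}, a graph on $\oo$ that is
isomorphic to all of its uncountable induced subgraphs is \emph{trivial},
that is, complete or empty. Soukup \cite{S} studied what happens when some
exceptional vertices may be discarded.

\begin{definition}
A graph $G$ on $\oo$ is \emph{\ko-smooth} (respectively
\emph{$\omega$-smooth}) if every uncountable $W\subset\oo$ has a finite
(respectively countable) subset $W'$ with $G\cong G[W\setm W']$. It is
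\emph{$\oo$-smooth} if it embeds into $G[W]$ for every uncountable $W$.
\end{definition}

Hajnal, Nagy and Soukup \cite[Theorem 4.2]{HNS} used $\diamondsuit^+$ to
build a Suslin tree whose comparability graph is non-trivial and
$\omega$-smooth. The main theorem of \cite{S}, Theorem 3.1, says that if
$2^\oo=\omega_2$, then a c.c.c.\ poset of size $\omega_2$ adds a non-trivial
\ko-smooth graph. In the other direction, \cite[Theorem 2.2]{S} says that
there is no such graph if $\mathfrak s>\oo$, or if $2^\omega<2^\oo$, or
after adding $\omega_2$ Cohen reals. Problem 1 of \cite{S} asks whether ZFC
yields a non-trivial $\omega$-smooth graph, or at least an $\oo$-smooth one.
Shelah and Soukup \cite{SS} had earlier found a model in which every graph
on $\oo$ without uncountable complete or empty induced subgraphs has $2^\oo$
isomorphism types of induced subgraphs. That count does not identify
subgraphs which differ by countably many vertices.

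In this note we prove the following.
\begin{enumerate}
\item[(i)] Over a model of GCH, a non-trivial \ko-smooth graph can be forced
together with $2^\omega=\kappa$, preserving cofinalities, if and only if
$\cf\kappa>\oo$ (Theorem~\ref{tm:range}). The construction also works for
colourings with infinitely many colours.
\item[(ii)] If a non-trivial \ko-smooth graph exists, then there are $2^\oo$
almost disjoint uncountable subsets of $\oo$ (Theorem~\ref{tm:ad}). So c.c.c.\
forcing alone cannot give (i) for $\kappa>\omega_2$, and there are models in
which no c.c.c.\ poset adds such a graph.
\item[(iii)] After adding at least $\omega_2$ Cohen reals to any model, every
$\omega$-smooth graph is trivial (Theorem~\ref{tm:cohen}). With \cite{HNS},
this shows that the existence of a non-trivial $\omega$-smooth graph is
independent of ZFC.
\item[(iv)] Each of $\diamondsuit$ and $\mathrm{MA}_\oo$ gives a non-trivial
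$\oo$-smooth graph which stays $\oo$-smooth when Cohen reals are added
(Theorem~\ref{tm:countryman}).
\end{enumerate}

By (iii) and (iv), the two halves of Soukup's problem have opposite answers
in the Cohen extension of $L$. We have not been able to decide the second
half.

\begin{problem}
Is it consistent that every $\oo$-smooth graph is trivial?
\end{problem}

\noindent For linear orders the corresponding statement is consistent, by a
theorem of Moore~\cite{M}.

Our set-theoretic notation is that of \cite{J}. We write $G(x)$ for the set
of neighbours of $x$ and $G[W]$ for the subgraph induced on $W$. An
\emph{embedding} is an isomorphism onto an induced subgraph. The poset
$\fn(I,2)$ consists of the finite partial functions from $I$ to $2$, ordered
by reverse inclusion.

\section{Models without non-trivial smooth graphs}

Both negative results rest on one ZFC lemma.

\begin{definition}
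Two distinct vertices $x,y$ of a graph $H$ are \emph{twins} in $H$ if
$H(x)\mathbin{\triangle}H(y)$ is countable.
\end{definition}

Deleting countably many other vertices does not affect whether $x$ and $y$
are twins.

\begin{lemma}\label{lm:twins}
Let $G$ be a non-trivial $\omega$-smooth graph on $\oo$ and let
$W\subset\oo$ be uncountable. Then every family of pairwise disjoint pairs
of twins in $G[W]$ is countable. If $G$ is \ko-smooth, then every such
family is finite.
\end{lemma}

\begin{proof}
It suffices to show that $G$ itself has no twins. Indeed, if
$G\cong G[W\setm W']$, then $W'$ must meet every pair of twins in $G[W]$.

Write $x\sim y$ if $G(x)\mathbin{\triangle}G(y)$ is non-stationary. We first
check that every $\sim$-class is non-stationary. Suppose that the class $K$
of $x_0$ is stationary. For $x\in K$ choose a club $C_x$ disjoint from
$G(x)\mathbin{\triangle}G(x_0)$, and let $C$ be the diagonal intersection of
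these clubs. If $x<y$ are in $K\cap C$, then
\[
y\in G(x)\iff y\in G(x_0).
\]
So $K\cap C\cap G(x_0)$ induces a complete graph and $(K\cap C)\setm G(x_0)$
induces an empty one. One of these sets is uncountable, and $G$ embeds into
it. This contradicts the non-triviality of $G$.

Let $\langle e_\xi:\xi<\oo\rangle$ list each element of $[\oo]^2$ uncountably
often. Choose pairwise inequivalent vertices $z_\xi$, $\xi<\oo$, by recursion
so that
\[
z_\xi\in G(z_\eta)\mathbin{\triangle}G(z_\zeta)
\quad\text{whenever } e_\xi=\{\eta,\zeta\}\subset\xi .
\]
This is possible because $G(z_\eta)\mathbin{\triangle}G(z_\zeta)$ is
stationary, while the countably many classes used so far have non-stationary
union. For $Z=\{z_\xi:\xi<\oo\}$ the graph $G[Z]$ has no twins. Since
$G\cong G[Z\setm Z']$ for a countable $Z'$, neither has $G$.
\end{proof}

\begin{theorem}\label{tm:cohen}
If $\kappa\ge\omega_2$, then $\fn(\kappa,2)$ forces that every
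$\omega$-smooth graph on $\oo$ is trivial.
\end{theorem}

As in \cite[Lemma 2.3]{S}, we test the graph on a Cohen generic set of
vertices. The new point is that an embedding into this set produces twins in
the ground model.

\begin{lemma}\label{lm:double}
Let $G\in V$ be a graph on $\oo$, let $I\supset\oo$, and let $\dot X$ name
the set of $\alpha<\oo$ at which the $\fn(I,2)$-generic function takes the
value $1$. Suppose that some condition forces that $G$ embeds into
$G[\dot X]$. Then in $V$ there are an uncountable $K\subset\oo$ and pairwise
distinct vertices $x^i_\xi$ $(\xi\in K,\ i<2)$ such that for all distinct
$\xi,\zeta\in K$ and all $i,j<2$,
\[
x^i_\xi\in G(x^j_\zeta)\iff \xi\in G(\zeta).
\]
\end{lemma}

\begin{proof}
Let $p$ force that $\dot f$ is such an embedding. For $\xi<\oo$ choose
$p^0_\xi\le p$ and $x^0_\xi$ with $p^0_\xi\Vdash\dot f(\xi)=x^0_\xi$. By the
$\Delta$-system lemma there are an uncountable $K_0$ and $r\le p$ such that
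the $p^0_\xi$, $\xi\in K_0$, extend $r$ and the sets $\dom(p^0_\xi\setm r)$
are pairwise disjoint. These conditions are pairwise compatible, so the
$x^0_\xi$, $\xi\in K_0$, are distinct. Discarding finitely many indices, we
may assume that $x^0_\xi\notin\dom r$ for $\xi\in K_0$.

The condition $r\cup\{\langle x^0_\xi,0\rangle\}$ forces
$\dot f(\xi)\ne x^0_\xi$. Extend it to a condition $p^1_\xi$ forcing
$\dot f(\xi)=x^1_\xi$ for some $x^1_\xi\ne x^0_\xi$. Again there are an
uncountable $K_1\subset K_0$ and $r'\le r$ such that the $p^1_\xi$,
$\xi\in K_1$, extend $r'$ and the sets $\dom(p^1_\xi\setm r')$ are pairwise
disjoint. Each element of $I$ lies in at most two of the finite sets
\[
u_\xi=\dom(p^0_\xi\setm r)\cup\dom(p^1_\xi\setm r'),\qquad \xi\in K_1 .
\]
Hence there is an uncountable $K\subset K_1$ for which the $u_\xi$ are
pairwise disjoint and disjoint from $\dom r'$.

Now $p^i_\xi$ and $p^j_\zeta$ are compatible whenever $\xi\ne\zeta$ are in
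$K$. A common extension forces $\dot f(\xi)=x^i_\xi$ and
$\dot f(\zeta)=x^j_\zeta$. So these two vertices are distinct, and they are
adjacent exactly when $\xi$ and $\zeta$ are.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tm:cohen}]
Let $G$ be $\omega$-smooth in the extension. Then $G$ lies in the submodel
generated by at most $\oo$ of the coordinates. Over that submodel the
remaining coordinates are generic for $\fn(I,2)$ with $I\supset\oo$, and $G$
embeds into the resulting uncountable set $X$. Apply Lemma~\ref{lm:double}
in the submodel and let $W=\{x^i_\xi:\xi\in K,\ i<2\}$. The pairs
$\{x^0_\xi,x^1_\xi\}$ are uncountably many disjoint pairs of twins in $G[W]$.
By Lemma~\ref{lm:twins}, $G$ is trivial.
\end{proof}

For \ko-smooth graphs, Lemma~\ref{lm:twins} also makes self-embeddings rigid.

\begin{theorem}\label{tm:ad}
If there is a non-trivial \ko-smooth graph on $\oo$, then there is a family
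of $2^\oo$ uncountable subsets of $\oo$ with pairwise countable
intersections.
\end{theorem}

\begin{proof}
Let $G$ be such a graph, and let $f,g$ be embeddings of $G$ into itself for
which $F=\{\xi:f(\xi)=g(\xi)\}$ is uncountable. We claim that $\oo\setm F$ is
finite. Otherwise, as $f$ and $g$ are injective, there are $\nu_n\notin F$
such that the pairs $\{f(\nu_n),g(\nu_n)\}$, $n<\omega$, are pairwise
disjoint. For $\xi\in F$ we have
\[
f(\xi)\in G(f(\nu_n))\iff\xi\in G(\nu_n)\iff f(\xi)\in G(g(\nu_n)).
\]
So all these pairs are twins in the graph induced on
$f[F]\cup\{f(\nu_n),g(\nu_n):n<\omega\}$, contrary to Lemma~\ref{lm:twins}.

Now take $2^\oo$ uncountable subsets of $\oo$ with pairwise infinite
symmetric differences. For each of them choose an embedding of $G$ onto a
cofinite subset. By the claim, any two of these embeddings agree at only
countably many points. Viewed as subsets of $\oo\times\oo$, they form the
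required family.
\end{proof}

\begin{corollary}\label{cr:ccc}
If a c.c.c.\ extension of $V$ contains a non-trivial \ko-smooth graph, then
$2^\oo$ has the same value in the extension as in $V$.
\end{corollary}

\begin{proof}
We use an argument of Baumgartner \cite{B1}. Let $\lambda=(2^\oo)^V$. If the
corollary fails, then by Theorem~\ref{tm:ad} some condition $p$ forces that
$\dot A_i$, $i<\lambda^+$, are uncountable subsets of $\oo$ with pairwise
countable intersections. By the c.c.c., for $i<j$ there is $\eta(i,j)<\oo$
with $p\Vdash\dot A_i\cap\dot A_j\subset\eta(i,j)$. By the Erd\H os--Rado
theorem $\lambda^+\to(\omega_2)^2_\oo$, the function $\eta$ has a constant
value $\eta_0$ on the pairs from a set of size $\omega_2$. The corresponding
sets $\dot A_i\setm\eta_0$ are then forced to be $\omega_2$ pairwise disjoint
non-empty subsets of $\oo$, which is impossible.
\end{proof}

For example, add $\omega_3$ Cohen reals to a model of GCH. Every c.c.c.\
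extension of the resulting model is a c.c.c.\ extension of the original one
with $2^\oo\ge\omega_3$, so it has no non-trivial \ko-smooth graph. Thus the
hypothesis of \cite[Theorem 3.1]{S} cannot simply be dropped.

\section{An $\oo$-smooth graph which survives Cohen forcing}

A \emph{Countryman line} is an uncountable linear order whose square, with
the coordinatewise order, is a union of countably many chains. Such a line
has size $\oo$ and contains no copy of $\oo$, of $\omega_1^*$, or of an
uncountable set of reals. It is \emph{minimal} if it embeds into each of its
uncountable suborders. A minimal Countryman line exists under
$\mathrm{MA}_\oo$, by Todorcevic \cite[Theorem 2.1.12]{T}, and under
$\diamondsuit$, by Cummings, Eisworth and Moore \cite{CEM}.

\begin{theorem}\label{tm:countryman}
If there is a minimal Countryman line, then there is a non-trivial graph
which is $\oo$-smooth in $V$ and in every extension of $V$ by a poset
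$\fn(I,2)$.
\end{theorem}

\begin{proof}
Let $\langle\oo,\prec\rangle$ be the line. We use Sierpi\'nski's graph $G$, in
which ordinals $\alpha<\beta$ are adjacent iff $\alpha\prec\beta$. It is
non-trivial, since the line is neither $\oo$ nor $\omega_1^*$.

\begin{claim}
Every uncountable $X\subset\oo$ has uncountable subsets $U_\alpha$,
$\alpha<\oo$, such that $\alpha\prec\beta$ implies $x\prec y$ for all
$x\in U_\alpha$ and $y\in U_\beta$.
\end{claim}

\begin{proof}[Proof of the claim]
Intervals are taken in $\langle X,\prec\rangle$. Call two points of $X$
equivalent if the interval between them is countable. The classes are
countable, because the line contains neither $\oo$ nor $\omega_1^*$. Let $X'$
pick one point from each class. No uncountable subset of $X'$ embeds into the
reals, so we can recursively choose $a_\xi\prec b_\xi$ in $X'$ such that
$[a_\xi,b_\xi]$ contains no $a_\eta$ or $b_\eta$ with $\eta<\xi$. Any two of
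these intervals are disjoint or strictly nested. If they are strictly nested,
then their pairs of endpoints are incomparable in the square of the line.
Uncountably many of the pairs $\langle a_\xi,b_\xi\rangle$ lie in one chain,
so for an uncountable set $K$ of indices the intervals are pairwise disjoint.
By minimality there is an order embedding $\alpha\mapsto a_{\xi(\alpha)}$ of
the line with all $\xi(\alpha)\in K$. Put
$U_\alpha=[a_{\xi(\alpha)},b_{\xi(\alpha)}]$.
\end{proof}

Suppose that a set $W$ meets each of these $U_\alpha$ in an uncountable set.
Then we can choose $f(\alpha)\in W\cap U_\alpha$ strictly increasing as
ordinals. The map $f$ preserves both $<$ and $\prec$, so it embeds $G$ into
$G[W]$. Taking $W=X$, we see that $G$ is $\oo$-smooth in $V$.

Now let $p\in\fn(I,2)$ force that $\dot W\subset\oo$ is uncountable. There
are an uncountable $X$ and conditions $p_x\le p$, $x\in X$, which force
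$x\in\dot W$ and form a $\Delta$-system with kernel $r\le p$. Each extension
of $r$ is compatible with all but finitely many $p_x$. Hence $r$ forces that
$\dot W$ meets every uncountable ground model subset of $X$ in an uncountable
set. By the claim, $r$ forces that $G$ embeds into $G[\dot W]$.
\end{proof}

\section{Generic construction with an arbitrary continuum}

\begin{theorem}\label{tm:range}
Assume GCH and let $\kappa$ be an infinite cardinal. The following are
equivalent:
\begin{enumerate}
\item[(a)] $\cf\kappa>\oo$;
\item[(b)] in some cofinality preserving extension, $2^\omega=\kappa$ and
there is a non-trivial \ko-smooth graph on $\oo$.
\end{enumerate}
\end{theorem}

If (b) holds, then $\kappa=2^\oo$ in the extension by \cite[Theorem 2.2]{S},
and (a) follows from K\"onig's theorem. For the converse,
Corollary~\ref{cr:ccc} shows that a preparatory forcing is needed when
$\kappa>\omega_2$.

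In this section a \emph{club} is a closed unbounded subset of $\oo$ which
contains $0$ and no successor ordinal. A \emph{$C$-block} is an interval
$[\gamma,\delta)$, where $\gamma<\delta$ are consecutive elements of the club
$C$. Let $C'$ consist of $0$ and the limit points of $C$. Thus every
$C$-block is infinite, and every $C'$-block is a union of infinitely many
$C$-blocks. We write $C\subset^*D$ if $C\setm D$ is countable.

\begin{definition}
A \emph{club scale of length $\kappa$} is a sequence
$\langle E_\alpha:\alpha<\kappa\rangle$ of clubs such that
$E_\alpha\subset^*E'_\beta$ for $\beta<\alpha$, and for every club $D$ there
is $\alpha$ with $E_\alpha\subset^*D$.
\end{definition}

If $2^\oo=\omega_2$, then diagonal intersections give a club scale of length
$\omega_2$. So the next theorem contains \cite[Theorem 3.1]{S}.

\begin{theorem}\label{tm:colouring}
Suppose that $\kappa^\oo=\kappa$ and that there is a club scale of length
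$\kappa$. Then a c.c.c.\ poset of size $\kappa$ forces that
$2^\omega=2^\oo=\kappa$ and that there is $c:[\oo]^2\to\omega$ such that for
every uncountable $W\subset\oo$,
\begin{enumerate}
\item[(a)] $c$ takes every value on $[W]^2$;
\item[(b)] there is a $c$-preserving bijection from $\oo$ onto a cofinite
subset of $W$.
\end{enumerate}
In particular, the pairs of colour $0$ form a non-trivial \ko-smooth graph.
\end{theorem}

Under GCH, $\cf\kappa>\oo$ implies $\kappa^\oo=\kappa$. So
Theorem~\ref{tm:range} follows from Theorem~\ref{tm:colouring} and the
following standard fact.

\begin{lemma}
Assume CH and $\kappa^\oo=\kappa$. Then some $\sigma$-closed
$\omega_2$-c.c.\ poset preserves $\kappa^\oo=\kappa$ and adds a club scale of
length $\kappa$.
\end{lemma}

\begin{proof}
Jensen's club forcing consists of the pairs $\langle x,D\rangle$, where $x$
is a countable closed subset of $\oo$ and $D$ is a club. Here
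$\langle y,E\rangle\le\langle x,D\rangle$ iff $y$ end-extends $x$,
$E\subset D$ and $y\setm x\subset D$. This poset is $\sigma$-closed, any two
compatible conditions have a greatest lower bound, and under CH it is a union
of $\oo$ centred sets. By Baumgartner \cite[\S4]{B2}, under CH a countable
support iteration of such posets is $\sigma$-closed and $\omega_2$-c.c.

Iterate this poset $\kappa$ times. Counting nice names shows that the
iteration has a dense subset of size $\kappa$ and preserves
$\kappa^\oo=\kappa$. Let $E_\alpha$ consist of $0$ and the limit ordinals in
the generic set added at stage $\alpha$. Then $E_\alpha\subset^*D$ for every
club $D$ that has appeared by stage $\alpha$. Since $\cf\kappa>\oo$, every
club of the final model appears at some stage.
\end{proof}

The rest of the section proves Theorem~\ref{tm:colouring}. The plan is
Soukup's \cite[\S3]{S}: add a Cohen generic colouring, add the isomorphisms
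by finite approximations which contain no loops, and use the absence of loops
to find dense subsets of every uncountable set. He takes a diagonal
intersection of all earlier clubs at each stage, which limits the length to
$\omega_2$. The club scale replaces that step.

Fix a club scale $\langle E_\alpha:\alpha<\kappa\rangle$. Given a colouring
$c$, say that $A$ is \emph{dense over} $X$ if for every finite $B\subset X$
and every $b:B\to\omega$ there is $x\in A\setm B$ with $c(x,v)=b(v)$ for all
$v\in B$. Say that $X$ is \emph{$D$-rich} if $X\cap I$ is dense over $X$ for
every $D$-block $I$. This property is absolute, and it persists when the club
$D$ is made smaller.

For a finite partial function $s$ on $\oo$ and a club $C$, let $s/C$ be the
multigraph on the $C$-blocks which has, for each $u\in\dom s$, one edge
joining the blocks of $u$ and $s(u)$. A \emph{forest} is a multigraph without
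cycles. Loops and pairs of parallel edges count as cycles.

By recursion we define posets $P_\alpha$ for $\alpha\le\kappa$, and clubs
$C_\alpha$ and $P_\alpha$-names $\dot X_\alpha$ for $\alpha<\kappa$. A
condition $p\in P_\alpha$ consists of a finite set $a^p\subset\oo$, a
colouring $c^p:[a^p]^2\to\omega$, a finite set $J^p\subset\alpha$, and
partial injections $s^p_\beta$ from $a^p$ to $a^p$ for $\beta\in J^p$. We
require, for every $\beta\in J^p$, that
\begin{enumerate}
\item[(1)] $s^p_\beta$ preserves $c^p$;
\item[(2)] $u$ and $s^p_\beta(u)$ lie in the same $C'_\beta$-block for all
$u\in\dom s^p_\beta$;
\item[(3)] $s^p_\beta/C_\beta$ is a forest;
\item[(4)] $p\restr\beta\Vdash_{P_\beta}\ran s^p_\beta\subset\dot X_\beta$.
\end{enumerate}
Here $p\restr\beta$ is obtained by replacing $J^p$ with $J^p\cap\beta$. We
put $s^p_\beta=\emptyset$ for $\beta\notin J^p$, and order conditions by
reverse inclusion in every component. Let $\dot c$ and $\dot f_\beta$ name
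the unions of the $c^p$ and of the $s^p_\beta$ over the generic filter.

The clubs and names will satisfy
\begin{equation}\tag{$*$}
C_\alpha\subset E_\alpha\subset^*C_\alpha\quad\text{and}\quad
\Vdash_{P_\alpha}\dot X_\alpha\text{ is $C_\alpha$-rich}.
\end{equation}
A new vertex can be added to any condition with arbitrary colours, so
$C_\alpha=E_\alpha$ and $\dot X_\alpha=\check\omega_1$ is always a possible
choice. The lemmas below hold for all choices satisfying $(*)$. We make the
actual choices at the end.

Suppose that we take the componentwise union of two conditions $p,q$, extend
$c^p\cup c^q$ to all pairs from $a^p\cup a^q$, and obtain partial injections
satisfying (1)--(3). Then the result is a common extension of $p$ and $q$,
since (4) follows by induction on $\beta$. This applies in particular when
$q\in P_\beta$ extends $p\restr\beta$. Hence $P_\beta$ is a complete suborder
of $P_\alpha$ for $\beta<\alpha$, with projection $p\mapsto p\restr\beta$.

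\begin{lemma}\label{lm:iso}
For $\alpha<\kappa$, the poset $P_\kappa$ forces that $\dot f_\alpha$ is a
$\dot c$-preserving bijection from $\oo$ onto $\dot X_\alpha$.
\end{lemma}

\begin{proof}
Only the domain and the range need checking. Let $p$ be a condition with
$\alpha\in J^p$, and write $s=s^p_\alpha$.

Let $u\in a^p\setm\dom s$. Inside the $C'_\alpha$-block of $u$ choose a
$C_\alpha$-block $I$ disjoint from $a^p$. By $(*)$ and (4) there are
$q\le p\restr\alpha$ in $P_\alpha$ and $v\in I\cap a^q$ such that
$q\Vdash v\in\dot X_\alpha$ and $c^q(v,s(z))=c^p(u,z)$ for all $z\in\dom s$.
Take the union of $q$ and $p$ and add $\langle u,v\rangle$ to $s$. The block
$I$ was an isolated vertex of $s/C_\alpha$ and does not contain $u$, so (3)
still holds. The other requirements are clear.

Next let $v\in a^p\setm\ran s$ with $p\Vdash v\in\dot X_\alpha$. Then
$p\restr\alpha$ forces this too. Inside the $C'_\alpha$-block of $v$ choose a
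$C_\alpha$-block disjoint from $a^p$, and a point $u$ in it. Add $u$ as a new
vertex, giving $\{u,z\}$ the colour $c^p(v,s(z))$ for $z\in\dom s$, and add
$\langle u,v\rangle$ to $s$. As before, the result is a condition.
\end{proof}

\begin{lemma}\label{lm:forest}
For every finite $J\subset\kappa$ there is $\mu_J<\oo$ with the following
property. Given a condition $p$, form the multigraph on $a^p\setm\mu_J$ with
an edge labelled $\beta$ from $u$ to $s^p_\beta(u)$ whenever $\beta\in J$ and
both points lie in $a^p\setm\mu_J$. Then this multigraph is a forest.
\end{lemma}

\begin{proof}
By $(*)$ we can choose $\mu_J$ so that $C_\gamma\setm\mu_J\subset C'_\beta$
for all $\beta<\gamma$ in $J$. Suppose there is a cycle, and let $\gamma$ be
the largest label on it. By (2), each edge of the cycle with a smaller label
has both ends in one $C_\gamma$-block. So the edges labelled $\gamma$ form a
closed walk of positive length in $s^p_\gamma/C_\gamma$ which repeats no
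edge. This contradicts (3).
\end{proof}

Let $p_\xi\in P_\alpha$ and $x_\xi\in a^{p_\xi}$ for $\xi<\oo$, with the
$x_\xi$ distinct. By the $\Delta$-system lemma and counting, we can pass to
an uncountable subsequence which is \emph{uniform} in the following sense.
\begin{enumerate}
\item[(U1)] The sets $J^{p_\xi}$ form a $\Delta$-system with kernel $J$, the
sets $a^{p_\xi}$ form a $\Delta$-system with kernel $a$, and
$x_\xi\in d_\xi=a^{p_\xi}\setm a$.
\item[(U2)] Each $d_\xi$ lies above $a$ and above $\mu_J$. For a fixed club
$C$ contained in $C'_\beta$ for all $\beta\in J$, no $C$-block meets two of
the sets $a$, $d_\xi$ $(\xi<\oo)$.
\item[(U3)] For all $\xi,\zeta$ there is an increasing bijection from
$a^{p_\xi}$ onto $a^{p_\zeta}$. It carries $x_\xi$ to $x_\zeta$, $c^{p_\xi}$
to $c^{p_\zeta}$, and $s^{p_\xi}_\beta$ to $s^{p_\zeta}_\beta$ for
$\beta\in J$.
\end{enumerate}
For $\beta\in J$, conditions (2) and (U2) show that $s^{p_\xi}_\beta$ sends
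points of $a$ into $a$ and points of $d_\xi$ into $d_\xi$. By
Lemma~\ref{lm:forest}, these maps define a labelled forest $F_\xi$ on
$d_\xi$.

\begin{lemma}\label{lm:ccc}
Each $P_\alpha$ is c.c.c.\ and forces that $\dot c$ takes every value on the
pairs from every uncountable set.
\end{lemma}

\begin{proof}
Let $p_\xi$ and $p_\zeta$ be two members of a uniform sequence, and let
$k<\omega$. Take their union and give colour $k$ to every pair with one point
in $d_\xi$ and one in $d_\zeta$. For $\beta\in J$, the map
$s^{p_\xi}_\beta\cup s^{p_\zeta}_\beta$ is injective and sends such pairs to
such pairs, so (1) holds. Its parts on $a$, $d_\xi$ and $d_\zeta$ involve
disjoint sets of $C_\beta$-blocks, so (3) holds. For $\beta\notin J$, at most
one of the two maps is non-empty. Thus $p_\xi$ and $p_\zeta$ have a common
extension forcing $\dot c(x_\xi,x_\zeta)=k$.

This gives the c.c.c., because distinct points $x_\xi$ can be added to any
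$\oo$ conditions. For the second assertion, let $p$ force that $\dot W$ is
uncountable and choose the $p_\xi\le p$ so that $p_\xi\Vdash x_\xi\in\dot W$.
\end{proof}

\begin{lemma}\label{lm:rich}
Suppose that $P_\alpha$ forces $\dot W\subset\oo$ to be uncountable. Then
there are a club $D\in V$ and a $P_\alpha$-name $\dot X$ such that $P_\alpha$
forces $\dot X$ to be a cofinite $D$-rich subset of $\dot W$.
\end{lemma}

\begin{proof}
It is enough to find, below any given $p$, one condition which forces this
for some $D$ and $\dot X$. We can then take a countable maximal antichain of
such conditions, mix the names and intersect the clubs.

Choose a uniform sequence with $p_\xi\le p$ and $p_\xi\Vdash x_\xi\in\dot W$.
For each $u$ in the component of $x_0$ in $F_0$, let $\dot w_u$ name the
composition of the maps $\dot f_\beta^{\pm1}$ along the path from $u$ to
$x_0$. Let $\dot Y$ name the finite set of all values $\dot w_u(z)$, with
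$z\in a$, that are defined. By (2), $\dot Y$ is forced to lie in the
$C$-blocks that meet $a$. So it contains no $x_\xi$.

\begin{claim}\label{cl:main}
Let $r\le p_0$, $B\subset a^r$ and $b:B\to\omega$, and suppose that
$r\Vdash B\cap\dot Y=\emptyset$. Then for all but finitely many $\xi$, the
conditions $r$ and $p_\xi$ have a common extension forcing
$\dot c(x_\xi,v)=b(v)$ for all $v\in B$.
\end{claim}

\begin{proof}[Proof of the claim]
For all but finitely many $\xi$ we have $J^{p_\xi}\cap J^r=J$, and no
$C$-block meets both $d_\xi$ and $a^r$. Fix such a $\xi$, and let
$\varphi:a^{p_\xi}\to a^{p_0}$ be the bijection from (U3). The unions
$s^r_\beta\cup s^{p_\xi}_\beta$ are injective and satisfy (2) and (3), as in
Lemma~\ref{lm:ccc}. It remains to colour the pairs in $d_\xi\times a^r$.

Let $\Gamma$ be the graph on $d_\xi\times a^r$ which joins
$\langle u,v\rangle$ to $\langle s^{p_\xi}_\beta(u),s^r_\beta(v)\rangle$
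whenever $\beta\in J$ and both values are defined. Requirement (1) will hold
provided that our colouring agrees with $c^{p_\xi}$ on $d_\xi\times a$ and is
constant on each component of $\Gamma$.

Call a component \emph{old} if it meets $d_\xi\times a$. The second
coordinates in an old component all lie in one $C$-block meeting $a$, so they
avoid $d_0$. Give each pair $\langle u,v\rangle$ in an old component the
colour $c^r(\varphi(u),v)$. Since $r\le p_0$ and $r$ satisfies (1), this is
constant on the component. By (U3), it agrees with $c^{p_\xi}$ on
$d_\xi\times a$.

Consider a path in $\Gamma$ with no repeated vertex. Its first coordinates
form a walk in $F_\xi$. This walk never traverses an edge and immediately
returns along it: the maps $s^r_\beta$ are injective, so the path would then
repeat a vertex. As $F_\xi$ is a forest, the walk is the unique path between
its ends. This has two consequences.
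\begin{itemize}
\item A component contains at most one pair of the form
$\langle x_\xi,v\rangle$.
\item If $\langle x_\xi,v\rangle$ is connected to $\langle u,z\rangle$ with
$z\in a$, then $r\Vdash v=\dot w_{\varphi(u)}(z)\in\dot Y$.
\end{itemize}
So the pairs $\langle x_\xi,v\rangle$, $v\in B$, lie in distinct components,
none of which is old. Give the component of $\langle x_\xi,v\rangle$ the
colour $b(v)$, and give all remaining components the colour $0$.
\end{proof}

Choose a club $D$ such that each $D$-block contains infinitely many $x_\xi$.
By Claim~\ref{cl:main} and genericity, $p_0$ forces that for every $D$-block
$I$ the set $\dot W\cap I\cap\{x_\xi:\xi<\oo\}$ is dense over
$\oo\setm\dot Y$. Hence $p_0$ forces that $\dot X=\dot W\setm\dot Y$ is
$D$-rich.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tm:colouring}]
Each $P_\beta$ is c.c.c.\ and has size at most $\kappa$. Since
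$\kappa^\oo=\kappa$, there are at most $\kappa$ pairs
$\langle\dot X,D\rangle$ in which $D$ is a club and $\dot X$ is a nice
$P_\beta$-name forced to be $D$-rich. By the usual bookkeeping, arrange that
for every $\beta<\kappa$ each such pair is considered at cofinally many
stages $\alpha\ge\beta$. If $\langle\dot X,D\rangle$ is considered at stage
$\alpha$ and $E_\alpha\subset^*D$, put $\dot X_\alpha=\dot X$ and
$C_\alpha=E_\alpha\cap D$. At all other stages put
$\dot X_\alpha=\check\omega_1$ and $C_\alpha=E_\alpha$. Then $(*)$ holds.

Force with $P_\kappa$. Part (a) is Lemma~\ref{lm:ccc}. For (b), let $W$ be
uncountable. Since $\cf\kappa>\oo$, it has a $P_\beta$-name for some
$\beta<\kappa$, and we may assume this name is forced to be uncountable.
Lemma~\ref{lm:rich} gives a pair $\langle\dot X,D\rangle$ for it. We have
$E_\alpha\subset^*D$ for all large $\alpha$, so $\dot X=\dot X_\alpha$ for
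some $\alpha$. By Lemma~\ref{lm:iso}, $f_\alpha$ is the required bijection.

Finally, $2^\oo\le\kappa$ by counting nice names, and $2^\oo\ge\kappa$
because the clubs $E_\alpha$ are distinct. There is now a non-trivial
\ko-smooth graph, so $2^\omega=2^\oo$ by \cite[Theorem 2.2]{S}.
\end{proof}

\end{document}
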